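\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\cil}{\to^{\mathcal{L}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of moment convergence in Gaussian\\
quasi-likelihood estimation of ergodic L\'evy driven SDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masuda (2013) proved that the Gaussian quasi-maximum likelihood estimator of an
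exponentially ergodic L\'evy driven stochastic differential equation, sampled $n$
times with step $h_n$, is asymptotically normal at rate $\sqrt{nh_n}$, with
convergence of all moments. We give a short proof that uses no large deviation
inequality, no mixing inequality and no weak convergence of random fields. The
estimation error is bounded, path by path, by the supremum of the centered
quasi-score. The quasi-score is a sum of polynomials in the increments, and one
expansion from Dynkin's formula yields both its moment bounds and its limit law.
The same proof relaxes the sampling condition $nh_n^2\to0$ to $nh_n^3\to0$.
\end{abstract}

\section{Introduction}

Consider the $d$-dimensional stochastic differential equation (SDE)
\begin{equation}\label{SDE}
dX_t=a(X_t,\alpha)\,dt+b(X_t,\beta)\,dW_t+c(X_{t-},\beta)\,dJ_t,
\end{equation}
which is specified by the following data:
\begin{itemize}
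\item a parameter $\theta=(\alpha,\beta)$ in a product
$\Theta=\Theta_\alpha\times\Theta_\beta\subset\R^p$ of two bounded convex open
sets, with true value $\theta_0=(\alpha_0,\beta_0)\in\Theta$;
\item a standard Wiener process $W$ in $\R^{r'}$, a centered pure-jump L\'evy
process $J$ in $\R^{r''}$ with L\'evy measure $\nu$, and an initial value $X_0$,
all three independent;
\item known functions $a$, $b$ and $c$ with values in $\R^d$, $\R^{d\times r'}$
and $\R^{d\times r''}$, respectively.
\end{itemize}
We observe $X$ at the times $t_j=jh_n$, $0\le j\le n$, where
\begin{equation}\label{design}
T_n:=nh_n\to\infty\qquad\text{and}\qquad nh_n^3\to0.
\end{equation}
These conditions force $h_n\to0$. They are weaker than the usual pair
$T_n\to\infty$, $nh_n^2\to0$.

The Gaussian quasi-maximum likelihood estimator (GQMLE) $\hat\theta_n$ treats
each increment as Gaussian, with the mean and covariance of the Euler scheme.
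The main theorem of Masuda \cite[Theorem 2.7]{Mas13} says that
$\sqrt{T_n}(\hat\theta_n-\theta_0)$ converges to a Gaussian law together with
all its moments. Its proof applies the polynomial type large deviation
inequality (PLDI) of Yoshida \cite{Yos11} to the squared quasi-score. It also
uses a moment inequality for mixing processes from \cite{Yos11}, a tightness
argument for random fields, and term-by-term estimates of the Euler remainders.

Yoshida \cite{Yos21} later gave a simpler formulation of the general theory,
still based on the PLDI. Eguchi and Masuda \cite{EguMas} obtained moment
convergence for a two-stage version of the GQMLE, and Cheng \cite{Che26} proved a
PLDI for a model with regime switching. Large deviation inequalities were avoided
by Nishiyama \cite{Nis10} for $M$-estimators and by Negri and Nishiyama
\cite{NegNis} for $Z$-estimators. The latter result is the closest in spirit to
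ours. It requires a limiting Hessian that is nondegenerate on the whole parameter
space, and moment bounds for the score at the estimator. Neither is among the
hypotheses of \cite{Mas13}.

The purpose of this paper is to prove Masuda's theorem directly. There are two
observations.
\begin{itemize}
\item Let $Z_n$ be the centered and normalized quasi-score. The identifiability
condition of \cite{Mas13} and the Cauchy--Schwarz inequality give
\begin{equation}\label{key}
\sqrt{T_n}\,|\hat\theta_n-\theta_0|\le C\sup_{\theta\in\Theta}|Z_n(\theta)|
\end{equation}
for every sample path, even if $\hat\theta_n$ lies on the boundary. This takes
the place of the PLDI.
\item Each term of the quasi-score is a polynomial without constant term in the
space-time increment $(h_n,X_{t_j}-X_{t_{j-1}})$. Such polynomials are closed
under multiplication and under differentiation in $\theta$. One expansion of
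their conditional means therefore supplies the bias, the covariance and all
higher moments. No Euler remainder has to be estimated.
\end{itemize}

The individual devices are known. The normalization of the quasi-score is
Masuda's, and Sobolev's inequality is used for suprema over $\theta$ in
\cite{Yos11,Mas13}. Quadratic growth of a criterion is a standard source of
Lipschitz stability of its optimizers; see Bonnans and Shapiro
\cite[Section 4.4]{BonSha}. Linearization by equicontinuity goes back to Huber
\cite{Hub67}, and the martingale treatment of ergodic sums to Gordin
\cite{Gor69}. Iterating Dynkin's formula is customary for sampled diffusions; see
Florens-Zmirou \cite{Flo89} and Kessler \cite{Kes97}. Our contribution is the
reduction of the theorem to these devices. Beyond It\^o calculus, we quote only
three textbook results: Morrey's inequality, Rosenthal's inequality and the
martingale central limit theorem.

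Section \ref{sec:main} states the assumptions and the theorem. Section
\ref{sec:general} derives moment convergence from three conditions on an
estimating function, and Section \ref{sec:proof} checks them for \eqref{SDE}. We
use the following notation.
\begin{itemize}
\item $h=h_n$ and $T=T_n$. We consider only $n$ so large that $h\le1\le T$.
\item $|\cdot|$ is the Euclidean (Frobenius) norm, and $M^{\otimes2}=MM^\top$.
\item $P$, $E$ and the $L^q$-norm $\|\cdot\|_q$ refer to the true parameter, and
$E_x$ to the solution started at $x$. We put $\F_t=\sigma(X_s:s\le t)$,
$E^{j-1}=E[\,\cdot\mid\F_{t_{j-1}}]$ and $\Delta_jX=X_{t_j}-X_{t_{j-1}}$.
\item $C$ is a constant independent of $n$, $\theta$, $x$ and time, and $R(x)$ is
a function of the form $C(1+|x|)^C$. Both may change at each occurrence and may
depend on $q$. The relation $u\lesssim v$ means $u\le Cv$.
\end{itemize}

\section{Gaussian quasi-likelihood estimation}\label{sec:main}

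Put $V=b^{\otimes2}+c^{\otimes2}$. We write $a_0,b_0,c_0,V_0$ for the functions
of $x$ obtained by setting $\theta=\theta_0$.

\subsection{Assumptions}

\begin{ass}[Moments]\label{A1}
$J_1$ has mean zero, identity covariance matrix and finite moments of all orders.
\end{ass}

Thus $\int z^{\otimes2}\nu(dz)$ is the identity matrix, and
$\int|z|^q\nu(dz)<\infty$ for $q\ge2$.

\begin{ass}[Smoothness]\label{A2}
(a) The coefficients are continuous on $\R^d\times\overline\Theta$. The functions
$a_0,b_0,c_0$ have bounded first partial derivatives, and second partial
derivatives of at most polynomial growth.

(b) For each $x$, the functions $a(x,\cdot)$ and $V(x,\cdot)$ are of class $C^2$,
the matrix $V$ is invertible, and
\[
|\p_\alpha^la(x,\alpha)|+|\p_\beta^lV(x,\beta)|+|V^{-1}(x,\beta)|\le R(x),
\qquad l=0,1,2,\quad\theta\in\Theta.
\]
\end{ass}

In particular, at $\theta_0$ the SDE has Lipschitz coefficients, and its unique
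solution is a Markov process.

\begin{ass}[Stability]\label{A3}
There is a probability measure $\pi_0$ such that for each $q>0$ the following
hold.

(a) For some $\lambda>0$ and all Borel $f$ with $|f(x)|\le1+|x|^q$,
\[
|E_x[f(X_t)]-\pi_0(f)|\le Ce^{-\lambda t}(1+|x|^q),\qquad t\ge0,\quad x\in\R^d.
\]

(b) $\sup_{t\ge0}E[|X_t|^q]<\infty$.
\end{ass}

Taking $t=0$ in (a) shows that $\pi_0$ has moments of all orders. It then follows
from (a) that
\begin{equation}\label{mom}
\sup_{t\ge0}E_x[|X_t|^q]\le R(x).
\end{equation}

Define $A_k=V^{-1}\p_{\alpha_k}a$ and
$M_l=V^{-1}(\p_{\beta_l}V)V^{-1}=-\p_{\beta_l}V^{-1}$. Let
$\G_\infty=(\G_\infty^\alpha,\G_\infty^\beta)$ have the components
\begin{equation}\label{Ginf}
\G_{\infty,k}^\alpha(\theta)=\pi_0\bigl(A_k^\top(a_0-a)\bigr),\qquad
\G_{\infty,l}^\beta(\beta)=\pi_0\bigl(\tr\{M_l(V_0-V)\}\bigr).
\end{equation}

\begin{ass}[Identifiability]\label{A4}
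For some $\chi>0$ and all $\theta\in\Theta$,
\[
|\G_\infty^\alpha(\theta)|^2\ge\chi|\alpha-\alpha_0|^2,\qquad
|\G_\infty^\beta(\beta)|^2\ge\chi|\beta-\beta_0|^2.
\]
\end{ass}

By dominated convergence $\G_\infty$ is of class $C^1$. The factors $a_0-a$ and
$V_0-V$ vanish at $\theta_0$. Hence $\G_\infty(\theta_0)=0$ and
$\Gamma:=-\p_\theta\G_\infty(\theta_0)=\diag(\Gamma_\alpha,\Gamma_\beta)$, where,
with all functions evaluated at $\theta_0$,
\[
\Gamma_\alpha^{kk'}=\pi_0(A_k^\top V_0A_{k'}),\qquad
\Gamma_\beta^{ll'}=\pi_0\bigl(\tr\{M_l\,\p_{\beta_{l'}}V\}\bigr).
\]
Letting $\theta\to\theta_0$ along a line in Assumption \ref{A4} gives
$|\Gamma v|^2\ge\chi|v|^2$. So the symmetric matrix $\Gamma$ is invertible.

\subsection{Asymptotics: Main result}

The Gaussian quasi-likelihood is
\[
\Q_n(\theta)=-\sum_{j=1}^n\Bigl\{\log\det V
+\frac1h(\Delta_jX-ha)^\top V^{-1}(\Delta_jX-ha)\Bigr\},
\]
where $a$ and $V$ in the $j$th term are evaluated at $(X_{t_{j-1}},\theta)$. By
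Assumption \ref{A2} it is continuous on $\overline\Theta$. The GQMLE
$\hat\theta_n=(\hat\alpha_n,\hat\beta_n)$ is any measurable maximizer of $\Q_n$
over $\overline\Theta$.

Again evaluating all functions at $\theta_0$, put
\begin{equation}\label{Vdef}
\begin{aligned}
\V_{\alpha\beta}^{kl}&=\iint(A_k^\top c_0z)\,(z^\top c_0^\top M_lc_0z)\,
\nu(dz)\,\pi_0(dx),\\
\V_{\beta\beta}^{ll'}&=\iint(z^\top c_0^\top M_lc_0z)\,
(z^\top c_0^\top M_{l'}c_0z)\,\nu(dz)\,\pi_0(dx),
\end{aligned}
\end{equation}
and
\[
\V=\begin{pmatrix}\Gamma_\alpha&\V_{\alpha\beta}\\
\V_{\alpha\beta}^\top&\V_{\beta\beta}\end{pmatrix},\qquad
\Sigma_0=\Gamma^{-1}\V\Gamma^{-1}.
\]

\begin{thm}\label{main}
Under \eqref{design} and Assumptions \ref{A1}--\ref{A4},
\[
E\bigl[f\bigl(\sqrt{T_n}(\hat\theta_n-\theta_0)\bigr)\bigr]\to
\int f\,d\N_p(0,\Sigma_0)
\]
for all continuous $f:\R^p\to\R$ of at most polynomial growth.
\end{thm}

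The proof is given in Section \ref{sec:proof}. The matrix $\Sigma_0$ is allowed
to be singular, as it is when $c\equiv0$.

\subsection{Discussion}

\subsubsection{On the assumptions}
Theorem \ref{main} contains \cite[Theorem 2.7]{Mas13}. Assumptions \ref{A1},
\ref{A3} and \ref{A4} are those with the same numbers there. Assumption \ref{A2}
is weaker than its counterpart, which involves five derivatives in $\theta$ and
mixed derivatives in $(x,\theta)$. The remaining assumption of \cite{Mas13} is
the invertibility of $\Gamma$ (denoted there by $-\G_\infty'(\theta_0)$), which
we have seen to be automatic. Writing the $\nu$-integrals in \eqref{Vdef} as sums
of mixed moments shows that $\Sigma_0$ is the matrix of \cite{Mas13}.

\subsubsection{On the sampling condition}
The condition $nh_n^2\to0$ is imposed in \cite{Mas13,EguMas,Che26} and discussed
in \cite{MMU22}. The weaker condition $nh_n^3\to0$ is familiar for Euler-type
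contrasts of diffusions; see \cite{Flo89,Yos92}. Here it serves only to remove
the bias of the normalized quasi-score. That bias is $O(\sqrt{nh_n^3})$, an order
already visible in the proof of \cite[Lemma 4.2]{Mas13}.

\subsubsection{On the definition of the estimator}
In \cite{Mas13} the PLDI is applied to a minimizer of the norm of the
quasi-score, which is then identified asymptotically with the GQMLE. We work with
the maximizer of $\Q_n$ itself. Remark \ref{rem} covers the other estimator, and
recovers the PLDI.

\section{Moment convergence for a class of estimating functions}
\label{sec:general}

The SDE plays no role in this section. Let $\Theta\subset\R^p$ be bounded, convex
and open, let $\theta_0\in\Theta$, and let $T=T_n\to\infty$. Let
$\G_n,\G_\infty:\Theta\to\R^p$ be of class $C^1$, the former random and the
latter not. Suppose that $\G_\infty(\theta_0)=0$ and that
$\Gamma=-\p_\theta\G_\infty(\theta_0)$ is invertible. Put
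\begin{equation}\label{Zdef}
Z_n(\theta)=\frac{\G_n(\theta)-T\G_\infty(\theta)}{\sqrt T},\qquad
Z_n^*=\sup_{\theta\in\Theta}|Z_n(\theta)|.
\end{equation}
Finally, let $\hat\theta_n$ be random elements of $\overline\Theta$, and put
$\hat u_n=\sqrt T(\hat\theta_n-\theta_0)$.

\begin{ass}[Bounded moments]\label{B1}
$\|Z_n(\theta)\|_q+\|\p_\theta Z_n(\theta)\|_q\lesssim1$ for every $q\ge2$.
\end{ass}

\begin{ass}[Weak convergence]\label{B2}
$Z_n(\theta_0)\cil\N_p(0,\V)$ for some matrix $\V$.
\end{ass}

\begin{ass}[Pathwise bound]\label{B3}
$|\hat u_n|\lesssim Z_n^*$, and
$P[\hat\theta_n\in\Theta,\ \G_n(\hat\theta_n)\ne0]\to0$.
\end{ass}

\begin{thm}\label{general}
Under Assumptions \ref{B1}--\ref{B3}, we have
$E[f(\hat u_n)]\to\int f\,d\N_p(0,\Gamma^{-1}\V(\Gamma^{-1})^\top)$ for all
continuous $f$ of at most polynomial growth.
\end{thm}

\begin{proof}
A bounded convex domain has a Lipschitz boundary. Morrey's inequality
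\cite[Theorem 4.12]{AdaFou} therefore gives, for $q\ge2p$,
\[
\Lambda_n:=Z_n^*+\sup_{\theta\ne\theta'}
\frac{|Z_n(\theta)-Z_n(\theta')|}{|\theta-\theta'|^{1/2}}
\lesssim\Bigl(\int_\Theta\bigl(|Z_n|^q+|\p_\theta Z_n|^q\bigr)\,d\theta\Bigr)^{1/q}.
\]
By Fubini's theorem and Assumption \ref{B1}, $\Lambda_n$ is bounded in every
$L^q$. By Assumption \ref{B3}, so is $\hat u_n$.

In particular $\hat\theta_n\to\theta_0$ in probability. With probability tending
to one we thus have $\hat\theta_n\in\Theta$ and $\G_n(\hat\theta_n)=0$, so that
\[
Z_n(\hat\theta_n)=-\sqrt T\,\G_\infty(\hat\theta_n)=\Gamma\hat u_n+o_p(1).
\]
On the same event,
$|Z_n(\hat\theta_n)-Z_n(\theta_0)|\le\Lambda_n|\hat\theta_n-\theta_0|^{1/2}=o_p(1)$.
Hence $\hat u_n=\Gamma^{-1}Z_n(\theta_0)+o_p(1)$, and Assumption \ref{B2} gives
the limit law. The $L^q$-bounds make $f(\hat u_n)$ uniformly integrable.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

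\subsection{Introductory remarks}

We apply Theorem \ref{general} with $\G_\infty$ from \eqref{Ginf} and with the
quasi-score
\[
\G_n=\bigl(\tfrac12\p_\alpha\Q_n,\ h\,\p_\beta\Q_n\bigr).
\]
Since $\p_{\beta_l}\log\det V=\tr(M_lV)$, we have
$\G_n(\theta)=\sum_{j=1}^nH^\theta(X_{t_{j-1}};h,\Delta_jX)$. Here
$H^\theta(x;t,y)$ has the components
\begin{equation}\label{score}
A_k^\top(y-ta)\qquad\text{and}\qquad
\tr\bigl\{M_l\bigl((y-ta)^{\otimes2}-tV\bigr)\bigr\},
\end{equation}
with $A_k,M_l,a,V$ evaluated at $(x,\theta)$. They are polynomials in $(t,y)$
that vanish at the origin.

We use two facts about real martingale differences $D_1,\dots,D_m$ with respect
to a filtration $(\mathcal G_j)$.
\begin{itemize}
\item Rosenthal's inequality \cite[Theorem 2.12]{HalHey} states that, for
$q\ge2$,
\[
E\Bigl[\Bigl|\sum_jD_j\Bigr|^q\Bigr]\le C_q\Bigl\{
E\Bigl[\Bigl(\sum_jE[D_j^2\mid\mathcal G_{j-1}]\Bigr)^{q/2}\Bigr]
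+\sum_jE[|D_j|^q]\Bigr\}.
\]
Consequently, if $\|E[D_j^2\mid\mathcal G_{j-1}]\|_{q/2}\le v$ and
$E[|D_j|^q]\le v$ for all $j$, where $mv\ge1$, then
\begin{equation}\label{Ros}
\Bigl\|\sum_jD_j\Bigr\|_q\lesssim\sqrt{mv}.
\end{equation}
\item The martingale central limit theorem \cite[Corollary 3.1 and the subsequent
remarks]{HalHey} concerns a triangular array of such differences. If
$\sum_jE[D_j^2\mid\mathcal G_{j-1}]$ tends in probability to a constant
$\sigma^2\ge0$ and $\sum_jE[D_j^4]\to0$, then $\sum_jD_j\cil\N_1(0,\sigma^2)$.
\end{itemize}

\subsection{Sums of polynomials in the increments}

Let $F(t,y)$ be a polynomial on $\R\times\R^d$. Applying the generator of
$(t,X_t-x)$ to $F$ gives
\[
\Phi_x(t,y)=\p_tF+\p_yF\cdot a_0+\tfrac12\tr(\p_y^2F\,b_0^{\otimes2})
+\int\{F(t,y+c_0z)-F-\p_yF\cdot c_0z\}\,\nu(dz),
\]
where $F$ and its derivatives are evaluated at $(t,y)$, and $a_0,b_0,c_0$ at
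$x+y$. The integrand is a polynomial in $z$ with no term of degree less than two.
Hence $\Phi_x$ is a fixed polynomial in $t$, $y$ and the entries of
$(a_0,b_0,c_0)(x+y)$.

Put $LF(x)=\Phi_x(0,0)$. Then
\begin{equation}\label{rules}
\begin{gathered}
Lt=1,\qquad Ly=a_0,\qquad L(y^{\otimes2})=V_0,\qquad
L(tF)=0\ \text{ if }F(0,0)=0,\\
LF=\int F(c_0z)\,\nu(dz)\ \text{ if $F=F(y)$ is homogeneous of degree at least $3$.}
\end{gathered}
\end{equation}

\begin{lem}\label{step}
If $F(0,0)=0$, then $|E_x[F(t,X_t-x)]-tLF(x)|\le t^2R(x)$ for $t\in[0,1]$.
\end{lem}

\begin{proof}
Put $Y_t=X_t-x$. The stochastic integrals in It\^o's formula for $F(t,Y_t)$ are
square-integrable martingales, by \eqref{mom} and Assumption \ref{A1}. Hence
\begin{equation}\label{Dynkin}
E_x[F(t,Y_t)]=\int_0^tE_x[\Phi_x(s,Y_s)]\,ds.
\end{equation}
By \eqref{mom} the integrand is bounded by $R(x)$. Thus, for every polynomial $F$
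vanishing at the origin,
\begin{equation}\label{crude}
|E_x[F(t,Y_t)]|\le tR(x).
\end{equation}
Taylor's formula and Assumption \ref{A2}(a) give $|\p_y\Phi_x(0,0)|\le R(x)$ and,
for some integer $m\ge1$,
\[
|\Phi_x(s,y)-\Phi_x(0,0)-\p_y\Phi_x(0,0)\cdot y|\le R(x)\,(s+|y|^2+|y|^{2m}),
\qquad s\in[0,1].
\]
Apply \eqref{crude} to the coordinates of $y$ and to $s+|y|^2+|y|^{2m}$. We obtain
$|E_x[\Phi_x(s,Y_s)]-LF(x)|\le sR(x)$, which we insert in \eqref{Dynkin}.
\end{proof}

\begin{lem}\label{erg}
For $q\ge2$, uniformly over the Borel functions $f$ dominated by a given $R$,
\[
\Bigl\|h\sum_{j=0}^{n-1}f(X_{t_j})-T\pi_0(f)\Bigr\|_q\lesssim\sqrt T.
\]
\end{lem}

\begin{proof}
We may assume that $\pi_0(f)=0$. For some $\lambda>0$ and all $s,t\ge0$,
\[
\|E[f(X_t)\mid\F_s]\|_q\lesssim e^{-\lambda(t-s)}.
\]
For $t>s$ this follows from the Markov property and Assumption \ref{A3}. For
$t\le s$ it follows from Assumption \ref{A3}(b) alone.

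Let $S=h\sum_{j<n}f(X_{t_j})$, and consider the martingale $S_k=E[S\mid\F_k]$ at
the integer times $k=0,\dots,\lceil T\rceil$. Its last value is $S$. The terms
with $t_j\le k-1$ cancel in $S_k-S_{k-1}$, so
\[
\|S_0\|_q\lesssim h\sum_{j\ge0}e^{-\lambda t_j}\lesssim1,\qquad
\|S_k-S_{k-1}\|_q\lesssim h\sum_{j:\,t_j>k-1}e^{-\lambda(t_j-k)}\lesssim1.
\]
Now use \eqref{Ros} with $m=\lceil T\rceil$ and $v=C$.
\end{proof}

Let $\HH$ be the algebra of functions $H(x;t,y)$ that are polynomials in $(t,y)$
without constant term, and whose coefficients are Borel functions of $x$ of at
most polynomial growth. We define $LH(x)$ by applying $L$ to each monomial and
leaving its coefficient unchanged. We write $H_j=H(X_{t_{j-1}};h,\Delta_jX)$.

\begin{prop}\label{sums}
Let $H\in\HH$.

{\rm(a)} For $q\ge2$ we have $\|\sum_{j=1}^nH_j-T\pi_0(LH)\|_q\lesssim\sqrt T$.
The constant depends on $H$ only through its degree and a function $R$ dominating
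its coefficients.

{\rm(b)} If $LH=0$, then
$T^{-1/2}\sum_{j=1}^nH_j\cil\N_1\bigl(0,\pi_0(L(H^2))\bigr)$.
\end{prop}

\begin{proof}
The Markov property, Lemma \ref{step} for each monomial, and Assumption
\ref{A3}(b) give
\begin{equation}\label{cond}
E^{j-1}[H_j]=h\,LH(X_{t_{j-1}})+\rho_j,\qquad\|\rho_j\|_q\lesssim h^2
\quad\text{for every }q.
\end{equation}
In particular $\|E^{j-1}[H_j]\|_q\lesssim h$. Put $D_j=H_j-E^{j-1}[H_j]$, and
take $q$ to be an even integer, as we may. Since $H^2$ and $H^q$ also belong to
$\HH$, we get
\begin{equation}\label{Dmom}
\|E^{j-1}[D_j^2]\|_{q/2}\le\|E^{j-1}[H_j^2]\|_{q/2}\lesssim h,\qquad
E[D_j^q]\le2^qE[H_j^q]\lesssim h.
\end{equation}
Now write
\begin{equation}\label{decomp}
\sum_{j=1}^nH_j-T\pi_0(LH)=\sum_{j=1}^nD_j
+\Bigl\{h\sum_{j=1}^nLH(X_{t_{j-1}})-T\pi_0(LH)\Bigr\}+\sum_{j=1}^n\rho_j.
\end{equation}
The first term on the right is $O(\sqrt T)$ in $L^q$, by \eqref{Ros} with $m=n$
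and $v=Ch$. So is the second, by Lemma \ref{erg}. The third is $O(nh^2)$, and
$nh^2=\sqrt T\sqrt{nh^3}=o(\sqrt T)$. This proves (a).

If $LH=0$, the second term vanishes, so it suffices to treat
$T^{-1/2}\sum_jD_j$. By \eqref{cond} for $H$ and $H^2$, and by Lemma \ref{erg},
\[
\frac1T\sum_{j=1}^nE^{j-1}[D_j^2]
=\frac1n\sum_{j=1}^nL(H^2)(X_{t_{j-1}})+O_p(h)=\pi_0(L(H^2))+o_p(1).
\]
By \eqref{Dmom}, $T^{-2}\sum_jE[D_j^4]\lesssim T^{-1}\to0$. The martingale central
limit theorem gives (b).
\end{proof}

\subsection{Verification of the conditions on $\G_n$}

By Assumption \ref{A2}(b), the components of $H^\theta$ and of
$\p_\theta H^\theta$ belong to $\HH$. They have degree at most two, and their
coefficients are dominated by one function $R$ for all $\theta$. By \eqref{score}
and \eqref{rules}, the components of $LH^\theta$ are
\[
A_k^\top(a_0-a)\qquad\text{and}\qquad\tr\{M_l(V_0-V)\}.
\]
Hence $\pi_0(LH^\theta)=\G_\infty(\theta)$ and $LH^{\theta_0}=0$. Since
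$\p_\theta$ acts only on the coefficients, we also have
$\pi_0(L\p_\theta H^\theta)=\p_\theta\G_\infty(\theta)$. Assumption \ref{B1} is
therefore Proposition \ref{sums}(a) for $H^\theta$ and $\p_\theta H^\theta$.

Proposition \ref{sums}(b) and the Cram\'er--Wold device give Assumption \ref{B2},
with covariance matrix $\pi_0(L((H^{\theta_0})^{\otimes2}))$. To compute it,
consider a product of two components of $H^{\theta_0}$. Setting $t=0$ in it
removes only a term $tF$ with $F(0,0)=0$, which $L$ annihilates. We may thus
replace the components \eqref{score} by $A_k^\top y$ and $y^\top M_ly$. Their
products are homogeneous of degree two, three and four. By \eqref{rules} they
yield the blocks $\Gamma_\alpha$, $\V_{\alpha\beta}$ and $\V_{\beta\beta}$,
respectively. So the covariance matrix is $\V$.

\subsection{Verification of the condition on $\hat\theta_n$}

If $\hat\theta_n\in\Theta$, then $\p_\theta\Q_n(\hat\theta_n)=0$, and so
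$\G_n(\hat\theta_n)=0$. It remains to prove \eqref{key}.

\begin{lem}\label{path}
There is a constant $\kappa>0$ such that, for every sample path,
\[
\kappa\sqrt T\,|\hat\alpha_n-\alpha_0|\le Z_n^*\qquad\text{and}\qquad
\kappa\sqrt T\,|\hat\beta_n-\beta_0|\le Z_n^*.
\]
\end{lem}

\begin{proof}
Let $B=V^{-1/2}V_0V^{-1/2}$, with eigenvalues
$\lambda_1,\dots,\lambda_d\in(0,R(x)]$. For $\theta\in\Theta$ consider the
Kullback--Leibler type functions (compare \cite{EguMas})
\[
K^\alpha(\theta)=\tfrac12\pi_0\bigl(|V^{-1/2}(a-a_0)|^2\bigr),\qquad
K^\beta(\beta)=\pi_0(\tr B-d-\log\det B).
\]
They vanish at $\alpha=\alpha_0$ and at $\beta=\beta_0$, respectively.
Differentiation under the integral sign gives
$\p_\alpha K^\alpha=-\G_\infty^\alpha$ and $\p_\beta K^\beta=-\G_\infty^\beta$.

For $\lambda>0$ we have
$\lambda-1-\log\lambda=\int_1^\lambda(s-1)s^{-1}ds
\ge(\lambda-1)^2/\{2(1\vee\lambda)\}$. Summing over the eigenvalues gives
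\[
|B-I|^2\le R(x)\,(\tr B-d-\log\det B).
\]
The integrands in \eqref{Ginf} satisfy
\begin{align*}
|A_k^\top(a_0-a)|&\le R(x)\,|V^{-1/2}(a-a_0)|,\\
|\tr\{M_l(V_0-V)\}|&=|\tr\{V^{-1/2}(\p_{\beta_l}V)V^{-1/2}(B-I)\}|
\le R(x)\,|B-I|.
\end{align*}
The Cauchy--Schwarz inequality in $L^2(\pi_0)$ now gives
$|\G_\infty^\alpha|^2\lesssim K^\alpha$ and
$|\G_\infty^\beta|^2\lesssim K^\beta$. By Assumption \ref{A4}, there is
$\kappa>0$ such that, on $\Theta$,
\[
K^\alpha(\theta)\ge\kappa|\alpha-\alpha_0|^2,\qquad
K^\beta(\beta)\ge\kappa|\beta-\beta_0|^2.
\]

By \eqref{Zdef},
\[
\Bigl(\frac{\p_\alpha\Q_n}{2T},\frac{\p_\beta\Q_n}{n}\Bigr)=\frac{\G_n}{T}
=-(\p_\alpha K^\alpha,\p_\beta K^\beta)+\frac{Z_n}{\sqrt T}.
\]
Integrate the first block along the segment from $\alpha_0$ to $\alpha$, with
$\beta$ fixed. Integrate the second along the segment from $\beta_0$ to $\beta$,
with $\alpha$ fixed. Both segments lie in $\Theta$ by convexity, and we obtain
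\begin{align*}
\frac{\Q_n(\alpha,\beta)-\Q_n(\alpha_0,\beta)}{2T}
&\le-\kappa|\alpha-\alpha_0|^2+\frac{Z_n^*}{\sqrt T}|\alpha-\alpha_0|,\\
\frac{\Q_n(\alpha,\beta)-\Q_n(\alpha,\beta_0)}{n}
&\le-\kappa|\beta-\beta_0|^2+\frac{Z_n^*}{\sqrt T}|\beta-\beta_0|.
\end{align*}
These inequalities extend to $\overline\Theta$ by continuity. At
$\theta=\hat\theta_n$ both left-hand sides are nonnegative, and the lemma follows.
\end{proof}

Thus Assumption \ref{B3} holds, and Theorem \ref{main} follows from Theorem
\ref{general}.\qed

\begin{rem}\label{rem}
Suppose, as in \cite{Mas13}, that the first $\theta$-derivatives of the
coefficients extend continuously to $\overline\Theta$. Let $\tilde\theta_n$ be a
measurable maximizer of $\mathbb M_n=-|\G_n|^2/T$ over $\overline\Theta$. For
$\theta=\theta_0+u/\sqrt T\in\overline\Theta$, Assumption \ref{A4} and the
inequality $|v+w|^2\ge\frac12|w|^2-|v|^2$ give
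\[
\mathbb M_n(\theta)-\mathbb M_n(\theta_0)
=|Z_n(\theta_0)|^2-|Z_n(\theta)+\sqrt T\,\G_\infty(\theta)|^2
\le2(Z_n^*)^2-\frac\chi2|u|^2.
\]
Since $Z_n^*$ is bounded in every $L^q$, Markov's inequality yields the PLDI used
in \cite{Mas13}: for all $M>0$ and $r>0$,
\[
P\Bigl[\sup_{|u|>r}\{\mathbb M_n(\theta_0+u/\sqrt T)-\mathbb M_n(\theta_0)\}
\ge-r\Bigr]\le C_Mr^{-M}.
\]
The same bound gives $\sqrt T|\tilde\theta_n-\theta_0|\le2\chi^{-1/2}Z_n^*$.
Moreover $\G_n(\tilde\theta_n)=0$ whenever $\G_n(\hat\theta_n)=0$, and the latter
event has probability tending to one. So $\tilde\theta_n$ satisfies Assumption
\ref{B3}, and Theorem \ref{main} holds for it as well.
\end{rem}

\end{document}
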